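\documentclass[12pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\torus}{\mathbb{S}^1}
\newcommand{\swiatek}{\'Swi\k{a}tek}

\begin{document}
\title[Dimension bounds for multicritical circle maps]{A short proof of the dimension bounds for invariant measures of multicritical circle maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Trujillo's bounds for the Hausdorff dimension of the invariant measure of a $C^3$ multicritical circle map using only calculus and the topological conjugacy to a rotation. The lower bound is improved from $1/(2\tau+\nu)$ to $1/(\tau+\nu)$.
\end{abstract}

\maketitle

\section{Introduction}

A \textit{multicritical circle map} is an orientation-preserving $C^3$ homeomorphism $f$ of $\torus=\R/\Z$ with $N\ge1$ critical points, near each of which it becomes $x\mapsto x|x|^{p-1}$ after $C^3$ changes of coordinates. The exponents $p_1,\dots,p_N>1$ are the \textit{criticalities}. We assume throughout that the rotation number $\alpha=\rho(f)$ is irrational. A theorem of Yoccoz (\cite{Y}, see also \cite[Theorem 2.1]{EdFG}) says that $f$ is then topologically conjugate to the rotation by $\alpha$. In particular, its unique invariant probability measure $\mu$ has full support and no atoms.

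This measure is singular, by work of Khanin \cite{K} and of Graczyk and \swiatek\ \cite{GS}. Trujillo \cite{T} related its \textit{Hausdorff dimension}
\[\dim_H(\mu)=\inf\{\dim_H(X)\mid \mu(X)=1\}\]
to the arithmetic of $\alpha$. Let $\mathcal D_\tau$ be the set of numbers $\alpha$ for which $q^{\tau+2}|\alpha-p/q|$ is bounded away from zero over all fractions $p/q$. Write $\alpha=[a_1,a_2,\dots]$, let $q_n$ be the denominators of the convergents, and put
\[\nu_1=\limsup_{n\to\infty}\frac{2\log(a_1\cdots a_n)}{\log q_n},\qquad \nu_2=\limsup_{n\to\infty}\frac{n}{\log q_n}.\]

\begin{thm}\label{main}
Let $f$ be a multicritical circle map with irrational rotation number. There is $M\ge2$, depending only on $N$ and $\max p_i$, such that $\nu=\nu_1+\nu_2\log M$ has the following properties.
\begin{itemize}
\item If $\rho(f)\in\mathcal D_\tau$ with $\tau\ge0$, then
\[\dim_H(\mu)\ge\frac1{\tau+\nu}\ge\frac1{2\tau+\nu}.\]
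\item If $\rho(f)\notin\mathcal D_\tau$ with $\tau>0$, then
\[\dim_H(\mu)\le\frac1{\tau+1}.\]
\end{itemize}
\end{thm}

The upper bound is Proposition \ref{upper} and the lower bound is Proposition \ref{lower}.

One difference from the wording of \cite{T} needs explanation. There $\nu$ is said to depend only on $\rho(f)$. Its value in \cite{T} is also $\nu_1+\nu_2\log M$, with $M$ taken from the beau bounds of \cite[Theorems A and B]{EdFG}, and those bounds depend on $N$ and $\max p_i$. The statement must therefore be read with these two numbers fixed, and this is what we prove. Without that convention it is false: in the appendix we show that for a fixed rotation number of bounded type, $\dim_H(\mu)$ can be arbitrarily small. The appendix plays no part in the proof of Theorem \ref{main}.

We close with a comparison to earlier work; see \cite{dFG} for a survey. The proof in \cite{T}, the only one we know of, starts from an estimate for every atom of the dynamical partitions. That estimate combines the real bounds of Herman \cite{H} and \swiatek\ \cite{S}, the critical spots and bridges of Estevez and de Faria \cite{EdF}, the negative Schwarzian derivative of return maps, Yoccoz's lemma on almost parabolic maps \cite[Appendix B]{dFdM}, Koebe's principle and the beau bounds.

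We invoke none of these results and use no dynamical partitions. We study $f^{q_n}$ only around points where its derivative is close to $1$. The orbit of such a point automatically keeps away from the critical points, and one identity, \eqref{Phi}, then compares $f^{q_n}(x)-x$ with a parabola. Each side of this comparison gives one half of the theorem.

Several ideas are borrowed. That $\mu$ concentrates near almost parabolic points is the idea behind \cite{K} and \cite{T}. The quantity $B$ below goes back to \cite{Y}, and \eqref{CRI} is a form of \swiatek's cross-ratio inequality \cite{S}. The integral in \eqref{space} is Sullivan's; see \cite{GS}. Lemma \ref{scale} uses the shortest interval argument of Herman and \swiatek, and its second part is a version of the $C^1$ bounds of \cite{dFdM,EdFG}. In Lemma \ref{gain}, one close approach to a critical point outweighs the rest of the orbit, as in the Expansion Lemma of \cite{GS} and in \cite[Section 4]{EdFG}. All of these estimates are proved below.

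\section{Preliminaries}

We regard $f$ and $\mu$ as lifted to $\R$ when convenient, and $|J|$ denotes length. A \textit{constant} is a positive number depending only on $N$ and on a compact subinterval of $(1,\infty)$ containing the $p_i$. Since $C^3$ smoothness forces $p_i\ge3$, constants depend only on $N$ and $\max p_i$. We write $u\lesssim v$ if $u\le Cv$ for a constant $C$, and $u\asymp v$ if $u\lesssim v\lesssim u$. The index $n$ is always large, depending on $f$, and $o(1)$ denotes a quantity tending uniformly to $0$ as $n\to\infty$.

\subsection{Continued fractions}

Let $\delta_n$ be the distance from $q_n\alpha$ to $\Z$. We use the following standard facts \cite{L}:
\[a_{n+1}q_n\le q_{n+1}\le 2a_{n+1}q_n,\qquad \frac1{2q_{n+1}}<\delta_n<\frac1{q_{n+1}},\]
the $q_n$ grow at least exponentially, and $\alpha\in\mathcal D_\tau$ if and only if $a_{n+1}=O(q_n^\tau)$. As $a_1\cdots a_n\le q_n\le2^na_1\cdots a_n$, we have $1\le\nu<\infty$ whenever $M\ge2$.

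Fix $n$ and write $q=q_n$. Modulo $1$, the points $k\alpha$ with $0\le k<q$ are the $q$ multiples of $1/q$, each moved in the same direction by less than $1/q$. The conjugacy carries $\mu$ to Lebesgue measure, so:
\begin{equation}\label{visits}
\begin{gathered}
\text{$q$ consecutive points of an orbit visit a closed interval $J$}\\
\text{at least once if $\mu(J)\ge 2/q$, and at most $9$ times if $\mu(J)\le7/q$.}
\end{gathered}
\end{equation}

\subsection{Distortion estimates}

For an increasing $C^1$ map $h$ and an interval $J$ with endpoints $x,y$, let
\[B(h,J)=B(h;x,y)=h'(x)\,h'(y)\,\frac{|J|^2}{|hJ|^2}.\]
Then $B(h_2\circ h_1,J)=B(h_2,h_1J)\,B(h_1,J)$. If $L,J,R$ are consecutive intervals, a change of variables gives
\begin{equation}\label{space}
\begin{split}
\log\Big(1+\frac{|hL|\,|hR|}{|hJ|\,|h(L\cup J\cup R)|}\Big)
&=\iint_{L\times R}\frac{B(h;x,y)}{(x-y)^2}\,dx\,dy\\
&\le\frac{\min(|L|,|R|)}{|J|}\,\sup_{L\times R}B(h;x,y).
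\end{split}
\end{equation}

\begin{lem}\label{step}
There are $A=A(f)$ and a constant $\kappa$ such that the following holds for all sufficiently short closed intervals $J$ and all sufficiently small $s$.
\begin{enumerate}
\item $B(f,J)\le p^2e^{A|J|^2}$ if $J$ contains a critical point of criticality $p$.
\item $B(f,J)\le e^{A|J|^2}$ if $J$ contains no critical point.
\item $B(f,J)\le e^{A|J|^2-\kappa|J|^2/s^2}$ if $J$ contains no critical point but lies in the $s$-neighbourhood of one.
\end{enumerate}
\end{lem}

\begin{proof}
For a $C^3$ diffeomorphism of a compact interval, Taylor expansion at the midpoint of $J$ gives $\log B=O(|J|^2)$. This covers the coordinate changes, and $f$ itself away from the critical points. It remains to consider $x|x|^{p-1}$. Here $B=0$ if an endpoint is $0$. Otherwise write $|y/x|=e^{2\theta}$ with $\theta\ge0$. Then
\[\sqrt B=\frac{p\cosh\theta}{\cosh p\theta}\le p\quad\text{if }xy<0,\qquad
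\sqrt B=\frac{p\sinh\theta}{\sinh p\theta}\le1\quad\text{if }xy>0.\]
The last quotient decreases with $\theta$ and equals $1-(p^2-1)\theta^2/6+O(\theta^4)$. In case (3) we have $2\theta\ge|x-y|/\max(|x|,|y|)\ge|J|/(2s)$ and $|J|\le s$, which gives the claim.
\end{proof}

Let $\mu(J)\le7/q$. By \eqref{visits}, the intervals $J,\dots,f^{q-1}J$ cover each point at most $9$ times. Their lengths are $o(1)$ because $\mu$ has full support. Hence
\begin{equation}\label{CRI}
\sum_{k<q}|f^kJ|^2=o(1),\qquad\text{and}\qquad B(f^k,J)\le2\prod_i p_i^{18}\quad(0\le k\le q).
\end{equation}

Let $I(x)$ be the closed interval of measure $3/q$ with left endpoint $x$, and let $\ell(x)=|I(x)|$. Note that $fI(x)=I(fx)$.

\begin{lem}\label{scale}
\begin{enumerate}
\item If $\mu[x,y]\le7/q$, then $\ell(x)\asymp\ell(y)$.
\item $(f^k)'(x)\lesssim\ell(f^kx)/\ell(x)$ for all $x$ and $0\le k\le q$.
\end{enumerate}
\end{lem}

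\begin{proof}
(1) Let $L,J,R$ be consecutive, with $\mu(L)=\mu(R)=3/q$ and $\mu(J)\le1/q$. By \eqref{visits}, some $f^k$ with $k<q$ maps $J$ into a shortest interval of measure $3/q$. Then $|f^kL|,|f^kR|\ge|f^kJ|$, so \eqref{space} and \eqref{CRI} give $|J|\lesssim\min(|L|,|R|)$. If $\mu[x,y]\le1/q$, each of $I(x),I(y)$ is contained in the union of the other and an adjacent interval of measure at most $1/q$. Thus $\ell(x)\asymp\ell(y)$. Now apply this seven times.

(2) Let $R$ be the interval of measure $3/q$ following $I(x)$. Choose $y\in R$ with $(f^k)'(y)=|f^kR|/|R|$. By (1), $|R|\asymp y-x\asymp\ell(x)$ and $|f^kR|\asymp f^ky-f^kx\asymp\ell(f^kx)$. So $B(f^k;x,y)\lesssim1$ is the desired inequality.
\end{proof}

\subsection{The return map}

Let $g$ be the lift of $f^q$ for which the interval between $x$ and $gx$ has measure $\delta_n$. For the given $n$, we orient the circle so that
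\[\psi(x)=g(x)-x>0.\]
Since $\delta_n<1/q$, Lemma \ref{scale} gives $\ell(gx)\asymp\ell(x)$ and $g'\lesssim1$.

\begin{lem}\label{gain}
There are constants $c,r\le1$ with the following property. If $g'(z)\ge1/2$ and $J$ is an interval with endpoint $z$ and $|J|\le r\ell(z)$, then
\[B(g,J)\le1+\frac{o(1)|J|^2-c|gJ|^2}{\ell(z)^2}.\]
\end{lem}

\begin{proof}
Write $z_k=f^kz$ and $\ell_k=\ell(z_k)$, so that $\ell_q\asymp\ell_0$. For $k<q$, the chain rule and Lemma \ref{scale}(2) give
\[\frac12\le g'(z)\lesssim\frac{\ell_k}{\ell_0}\,f'(z_k)\,\frac{\ell_0}{\ell_{k+1}}.\]
Thus $f'(z_k)\gtrsim\ell_{k+1}/\ell_k$, which is the mean of $f'$ on $I(z_k)$. If $z_k$ is at distance $\epsilon\ell_k\le\ell_k$ from a critical point of criticality $p$, the power law shows that the ratio of $f'(z_k)$ to this mean is $\lesssim\epsilon^{p-1}$. Hence $z_k$ is at distance $\gtrsim\ell_k$ from all critical points.

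For small $r$, Lemma \ref{scale}(1) gives $\mu(J)\le3/q$ and $\ell\asymp\ell_k$ on $f^kJ$. Lemma \ref{scale}(2), applied to $f^{q-k}$ and $f^k$, then gives
\[\frac{|gJ|}{\ell_0}\lesssim\frac{|f^kJ|}{\ell_k}\lesssim\frac{|J|}{\ell_0}\le r.\]
So if $r$ is small enough, $|f^kJ|\le\ell_k$ and no $f^kJ$ with $k<q$ contains a critical point. By \eqref{visits}, some $I(z_j)$ with $j<q$ does contain one. Use Lemma \ref{step}(3) with $s=2\ell_j$ at time $j$, and Lemma \ref{step}(2) at the other times. Since $\sum_{k<q}\ell_k^2=o(1)$, for a small constant $c$ we get
\[\log B(g,J)\le A\sum_{k<q}|f^kJ|^2-\frac{\kappa|f^jJ|^2}{4\ell_j^2}\le\frac{o(1)|J|^2-2c|gJ|^2}{\ell_0^2}.\]
Finally, $e^{u-v}\le1+2u-v/2$ for $u,v\in[0,1]$.
\end{proof}

We can now compare $\psi$ with a parabola.

\begin{prop}\label{parabola}
There is a constant $\eta\le r/4$ such that, whenever $|\psi'(z)|\le\eta$ and $|t-z|\le r\ell(z)/2$,
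\[\psi(t)-\psi(z)-\psi'(z)(t-z)\lesssim\frac{(t-z)(gt-gz)}{\ell(z)}.\]
If in addition $\psi(z)\le\eta\ell(z)$, the reverse inequality $\gtrsim$ also holds.
\end{prop}

\begin{proof}
Write $\ell=\ell(z)$. The left side equals $(t-z)(gt-gz)\Phi(t)$, where
\begin{equation}\label{Phi}
\Phi(t)=\frac1{t-z}-\frac{g'(z)}{gt-gz},\qquad\Phi'(t)=\frac{B(g;z,t)-1}{(t-z)^2}.
\end{equation}
By Taylor's formula, $\Phi$ extends continuously to $t=z$. We must show that $\ell\Phi(t)\lesssim1$, and that $\ell\Phi(t)\gtrsim1$ under the additional hypothesis.

Choose $y$ with $I(y)=[y,z]$. Then $z-y\asymp gz-gy\asymp\ell$, so $\Phi(y)\lesssim1/\ell$. Also $\Phi'\lesssim1/\ell^2$ on $[y,z+r\ell]$, by Lemma \ref{gain} within distance $r\ell$ of $z$ and by \eqref{CRI} elsewhere. Integrating from $y$ to $t$ proves the first claim.

Now suppose $\psi(z)\le\eta\ell$. Since $\psi>0$, we have $gx-gz\ge x-z-\eta\ell$ for all $x$. On $[z+r\ell/2,z+r\ell]$ this is at least $(x-z)/2$, so there Lemma \ref{gain} gives $\Phi'\le-c/(8\ell^2)$. On $[z-r\ell/2,z+r\ell/2]$ it gives $\Phi'\le o(1)/\ell^2$. Integrating from $t$ to $z+r\ell$,
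\[\ell\Phi(t)\ge\ell\Phi(z+r\ell)+\frac{cr}{16}-o(1)\ge\frac1r-\frac{1+\eta}{r-\eta}+\frac{cr}{16}-o(1).\]
This exceeds $cr/32$ if $\eta$ is a small enough constant.
\end{proof}

\subsection{Hausdorff dimension}

We need three elementary facts \cite{F}. The dimension of a countable union is the supremum of the dimensions. If $X$ has covers by intervals $U_i$ with $\sum|U_i|^d$ arbitrarily small, then $\dim_H(X)\le d$. If $\mu(J)\le|J|^d$ for all short intervals $J$, then $\dim_H(\mu)\ge d$.

\section{Proof of Theorem \ref{main}}

Each interval $[x,gx]$ has length $\psi(x)$ and measure $\delta_n$. So the measure of an interval can be estimated by counting the steps that $g$ takes to cross it.

\subsection{Upper bound}

Call a closed interval $V$ \textit{small} if $|V|\le\frac\eta2\min_V\ell$. By Lemma \ref{scale}(1), the values of $\ell$ on a small interval are comparable.

\begin{lem}\label{two}
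If $x,y$ lie in a small interval, then
\[\max(\psi(x),\psi(y))\gtrsim(x-y)^2/\ell(x).\]
\end{lem}

\begin{proof}
Let $m$ be this maximum, and say $u=y-x>0$. We may assume $m<\eta u$, since otherwise the claim is clear. Choose $z\in(x,y)$ where $\psi'$ equals the slope of the chord of $\psi$ over $[x,y]$. Then $|\psi'(z)|\le\eta$ and $\psi(z)\le gy-x\le2u\le\eta\ell(z)$.

Let $t\in\{x,y\}$ satisfy $|t-z|\ge u/2$. The number $\psi(t)-\psi'(z)(t-z)$ is the height of the chord at $z$, so it is at most $m$. Proposition \ref{parabola} gives
\[m-\psi(z)\gtrsim(t-z)(gt-gz)/\ell(z)>0.\]
In particular $\psi(z)$ and $\psi(t)$ both lie in $(0,m]$. Hence $|gt-gz|\ge u/2-m\ge u/4$, and the claim follows.
\end{proof}

\begin{lem}\label{conc}
There is a set $Z_n\subset\torus$ with $\#Z_n\lesssim q_n$ such that
\[\mu\{x\mid\operatorname{dist}(x,Z_n)\ge\epsilon\}\lesssim\delta_n/\epsilon\qquad\text{for all }\epsilon>0.\]
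\end{lem}

\begin{proof}
Cut the circle into $q$ intervals of measure $1/q$. By Lemma \ref{scale}(1), each can be cut into a bounded number of small intervals $V$. Form $Z_n$ by choosing in each $V$ a point $z$ that minimizes $\psi|_V$. By Lemma \ref{two}, $\psi(x)\gtrsim(x-z)^2/\ell(z)$ on $V$.

Let $W$ be a component of $\{x\in V\mid s\le|x-z|\le2s\}$. Then $|W|\le s\le\ell(z)$, and counting steps gives
\[\mu(W)\le\delta_n\Big(1+\frac{|W|}{\min_W\psi}\Big)\lesssim\frac{\delta_n\ell(z)}s.\]
Summing over $s=\epsilon,2\epsilon,4\epsilon,\dots$ yields $\mu\{x\in V\mid|x-z|\ge\epsilon\}\lesssim\delta_n\ell(z)/\epsilon$. Finally $\sum_V\ell(z)\lesssim1$, because the intervals $I(z)$ have bounded overlap.
\end{proof}

\begin{prop}\label{upper}
If $\rho(f)\notin\mathcal D_\tau$, then $\dim_H(\mu)\le1/(\tau+1)$.
\end{prop}

\begin{proof}
Let $U_n$ be the $n^2\delta_n$-neighbourhood of $Z_n$, and let $X_k=\bigcap_{n\ge k}U_n$. By Lemma \ref{conc} and the Borel--Cantelli lemma, $\bigcup_kX_k$ has full measure. For infinitely many $n$ we have $\delta_n\le q_n^{-1-\tau}$. For such $n\ge k$, the intervals forming $U_n$ cover $X_k$, and the sum of the $d$-th powers of their lengths is $O(n^{2d}q_n^{1-d(1+\tau)})$. This tends to $0$ if $d>1/(\tau+1)$.
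\end{proof}

\subsection{Lower bound}

Let $m_n$ be the least length of an interval of measure $\delta_n$. Thus $m_n=\min\psi$.

\begin{lem}\label{rec}
There is a constant $M\ge2$ such that $m_n\ge m_{n-1}/(Ma_{n+1}^2)$ for all large $n$.
\end{lem}

\begin{proof}
Let $z$ be a global minimum point of $\psi$, and write $\ell=\ell(z)$. Then $\psi'(z)=0$. Also $\ell\ge m_{n-1}\ge m_n$, because $3/q>\delta_{n-1}$. Let $W\subset I(z)$ be the interval with left endpoint $z$ and length $\frac r2\sqrt{m_n\ell}$. Proposition \ref{parabola} and the bound $g'\lesssim1$ give $\psi\lesssim m_n$ on $W$.

Since $\mu(W)\le3/q<12a_{n+1}\delta_n$, the $g$-orbit of $z$ crosses $W$ in at most $12a_{n+1}$ steps. Therefore $\sqrt{m_n\ell}\lesssim a_{n+1}m_n$, that is, $\ell\lesssim a_{n+1}^2m_n$.
\end{proof}

\begin{prop}\label{lower}
Let $\rho(f)\in\mathcal D_\tau$ and $\nu=\nu_1+\nu_2\log M$. For every $\beta>\tau+\nu$, all sufficiently short intervals $J$ satisfy $|J|\ge\mu(J)^\beta$. Consequently $\dim_H(\mu)\ge1/(\tau+\nu)$.
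\end{prop}

\begin{proof}
By Lemma \ref{rec}, $m_n\ge c_fM^{-n}(a_1\cdots a_{n+1})^{-2}$ for some $c_f>0$ independent of $n$. Choose $n$ with $\delta_n\le\mu(J)<\delta_{n-1}$. Then $J$ contains at least $\mu(J)/(2\delta_n)$ non-overlapping intervals of measure $\delta_n$. Since $1/\delta_n>a_{n+1}q_n$ and $a_{n+1}=O(q_n^\tau)$, for large $n$ we obtain
\[\frac{|J|}{\mu(J)}\ge\frac{m_n}{2\delta_n}\ge\frac{c_f\,q_n}{2M^n(a_1\cdots a_n)^2a_{n+1}}\ge q_n^{1-\beta}\ge\mu(J)^{\beta-1}.\]
The last step uses $\mu(J)<1/q_n$ and $\beta>1$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\appendix
\section{The dependence on the critical points}

\begin{prop}
For every $\alpha\in\mathcal D_0$ there are analytic multicritical circle maps with rotation number $\alpha$, all of whose critical points are cubic, for which $\dim_H(\mu)$ is arbitrarily small.
\end{prop}

The idea is to place the critical points so that the endpoints of certain intervals hit them many times. This expands the Poincar\'e metric exponentially and forces typical subintervals to be very short. In the proof, $c,C,\sigma,\gamma$ are positive numbers depending only on $\alpha$, and $b$ is a large integer.

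\begin{proof}
\textit{Step 1: prescribing the critical points.} Given a nonempty finite set $\Theta\subset\torus$, there are such a map $f$ and a homeomorphism $H$ with $f(H(t))=H(t+\alpha)$ for which the critical set is $H(\Theta)$. This follows from a standard degree argument.

Let $N=\#\Theta$. For $\lambda$ in the simplex $\{\lambda_i\ge0,\ \sum_{i=1}^N\lambda_i=1\}$, put $x_i=\lambda_1+\dots+\lambda_i$. Let $f_\lambda$ be the circle homeomorphism with rotation number $\alpha$ and derivative proportional to $\prod_{i=1}^N\sin^2\pi(x-x_i)$. It is unique and continuous in $\lambda$, because $\omega\mapsto\rho(f+\omega)$ is strictly increasing wherever it is irrational \cite[Section 11.1]{KH}. Its invariant measure $\mu_\lambda$ has no atoms and, being unique, is continuous in $\lambda$. The continuous map $\lambda\mapsto(\mu_\lambda[x_{i-1},x_i])_i$ sends each face of the simplex into itself, so it is onto. Take a preimage of the vector of gaps of $\Theta$.

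\textit{Step 2: the choice of $\Theta$.} Since $\alpha\in\mathcal D_0$, any $Q$ consecutive multiples of $\alpha$ are $C/Q$-dense and more than $\sigma/Q$ apart. At \textit{level} $k\ge1$, put $Q=Q_k=b^{8k}$, $s_k=\sigma/Q_k$ and $T=[0,s_k]$. The intervals $T+m\alpha$ are disjoint for the \textit{times} $0\le m<Q$. Call $t\in T$ \textit{critical at time $m$} if $t+m\alpha\in\Theta$.

Cut $T$ into consecutive intervals $S_{-b},\dots,S_b$, where $S_{\pm b}$ are the outer thirds and the others have equal length. Cut the middle third of $[0,Q]$ into $K=b^3$ equal \textit{rounds}. We choose $\Theta$, with $2K(2b-1)$ points, so that the following holds at every level.
\begin{quote}
For $|i|<b$ there are intervals $S_i\supset J_{i,1}\supset\dots\supset J_{i,K}$, all containing the middle third of $S_i$. Each endpoint of $J_{i,j}$ is critical at one time in the first half of round $j$. There are no other critical events.
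\end{quote}
To do so, reserve for these endpoints disjoint, suitably ordered closed windows $W\subset T$ of length at least $cb^{-4}/Q_k$. At level $k$, the point of $\Theta$ assigned to an endpoint must lie in one of the intervals $W+m\alpha$, with $m$ in a given range of length $Q_k/(6K)$. The intervals allowed at level $k+1$ have length at most $s_{k+1}$ and are $Cb^{-5}/Q_k$-dense. For large $b$, each interval allowed at level $k$ therefore contains one allowed at level $k+1$. A nested sequence of them defines the point.

Take $f$ and $H$ from Step 1. For $S\subset T$ write $S^m=H(S+m\alpha)$. From now on $k$ is large, so that $\sum_m|T^m|^2$ is as small as we wish.

\textit{Step 3: expansion.} The Poincar\'e density of an interval $J$ is $w_J(x)=1/u+1/v$, where $u$ and $v$ are the distances from $x$ to the left and right endpoints. Suppose the interior of $J$ contains no critical point. Integrating \eqref{Phi}, with $f$ in place of $g$, gives
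\[f'(x)w_{fJ}(fx)-w_J(x)=\int_J\frac{1-B(f;x,t)}{(t-x)^2}\,dt.\]
By Lemma \ref{step}(2), $f$ multiplies the Poincar\'e metric at $x$ by at least $1-A|J|^2$. If the left endpoint is critical, Lemma \ref{step}(3), used for $t<x$ with $s=u$, adds $c/u$ to the lower bound for the integral. The factor thus gains $cv/|J|$. At a critical right endpoint it gains $cu/|J|$.

For $|i|<b$, call round $j$ \textit{good for $i$} if $|S_{i-1}^m|,|S_{i+1}^m|\ge|S_i^m|/2$ at some time $m$ in its second half. We claim that in such a round, every interior point $x$ of $J=J_{i,j}$ has a gain of at least $c$ at one of the two critical times.

The interval $U=S_{i-1}\cup S_i\cup S_{i+1}$ has at most six critical events in the round. By Lemma \ref{step}, $B\le C$ on its images for all iterates within the round. By \eqref{space}, both components of $U\setminus J$ have images at least $c$ times as long as that of $J$ throughout the first half of the round. By symmetry, suppose the left endpoint is the later one to be critical. If $v\ge u$ at that time, the claim holds. Otherwise apply \eqref{space} to the two parts of $J$ cut off by $x$ and the right component of $U\setminus J$. It gives $u\ge cv$ at the earlier time, when the right endpoint is critical. This proves the claim.

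\textit{Step 4: counting.} Let
\[E_k(t)=-\log\big|H[t-s_k,t+s_k]\big|,\qquad D_k=\int_{\torus}(E_{k+1}-E_k)\,dt,\]
and put $X_m(S)=\log(|T^m|/|S^m|)\ge0$ for intervals $S\subset T$. If $|S|\ge4s_{k+1}$, then $X_m(S)\le E_{k+1}-E_k$ on the middle half of $S+m\alpha$. As $E_{k+1}\ge E_k$ everywhere,
\begin{equation}\label{mean}
\frac1Q\sum_{m<Q}X_m(S)\le C\,\frac{|T|}{|S|}\,D_k.
\end{equation}
We claim that $D_k\ge\gamma b$ for a small $\gamma$. Suppose not. By \eqref{mean}, at least half of the rounds have a time $m$ in their second half at which both $X_m(S_{\pm b})$ are less than $b\log2$. At such a time choose $i$ minimizing $2^{|i|}|S_i^m|$. Comparison with $S_0$ shows that $|i|<b$, and minimality shows that the round is good for $i$. Hence some $i$ has at least $b^2/4$ good rounds.

Cut the middle third of this $S_i$ into three equal consecutive intervals $L,S,R$. By \eqref{mean}, there are times $m$ and $m'$ in the first and last thirds of $[0,Q]$ with
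\[X_m(S)\le C\gamma b^2,\qquad X_{m'}(L)+X_{m'}(R)\le C\gamma b^2.\]
The Poincar\'e length of $S^m$ in $J_{i,1}^m$ is then at least $e^{-C\gamma b^2}$, and that of $S^{m'}$ in $J_{i,K}^{m'}$ is at most $C\gamma b^2$. Replacing $J_{i,j}$ by $J_{i,j+1}$ only increases the Poincar\'e metric. So by Step 3, the second length is at least $\frac12(1+c)^{b^2/4}$ times the first. This is impossible for $\gamma$ small and $b$ large.

\textit{Step 5: the dimension.} Let $d=\dim_H(\mu)$. The lower pointwise dimension of $\mu$ is $f$-invariant away from the critical points. By ergodicity it is almost everywhere constant, and hence equal to $d$ \cite[Chapter 10]{F}. By Proposition \ref{lower}, $d>0$ and the functions $E_k/k$ are uniformly bounded. Since $H[t-s_k,t+s_k]$ has measure $2s_k$, we have $\limsup E_k(t)/k\le8(\log b)/d$ for almost every $t$. Step 4 and Fatou's lemma give
\[\gamma b\le\limsup_{k\to\infty}\frac1k\int_{\torus} E_k\,dt\le\frac{8\log b}{d}.\]
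Thus $d\to0$ as $b\to\infty$.
\end{proof}

\end{document}
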